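\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dvol}{\,d\mathrm{vol}}

\title[An energy proof of the adjunction inequality]{An energy proof of the adjunction inequality for 4-manifolds with contact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

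\begin{document}

\begin{abstract}
Iida, Mukherjee and Taniguchi proved an adjunction inequality for 4-manifolds with contact boundary whose Bauer--Furuta type invariant is non-zero. We deduce their theorem, in every genus, from one lower bound for the $L^2$ norm of the Seiberg--Witten map. The bound is proved by integration by parts. The argument takes no limit of solutions and uses neither the Chern--Simons--Dirac functional nor a blow-up formula.
\end{abstract}

\maketitle

\section{Introduction}

Adjunction inequalities turn the non-vanishing of a gauge-theoretic invariant into lower bounds for the genus of embedded surfaces. In Seiberg--Witten theory they go back to Kronheimer--Mrowka \cite{KM94} and Morgan--Szab\'o--Taubes \cite{MST96}. For a 4-manifold $W$ with contact boundary $(Y,\xi)$, Kronheimer and Mrowka defined an invariant by counting monopoles on $W$ with a conical end attached \cite{KM97}, and Mrowka and Rollin studied the resulting genus bounds \cite{MR06}. When $b_3(W)=0$, Iida \cite{I19} refined this count to a stable homotopy class $\Psi(W,\xi,\s)$ in the manner of Bauer and Furuta \cite{BF04}.

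Iida, Mukherjee and Taniguchi \cite{IMT} established the adjunction inequality for $\Psi$ and applied it to sliceness and to exotic 4-manifolds; a further application is in \cite{IKT}. This paper gives a simpler proof of their inequality. Here is the statement for spheres. The full statement, which includes higher genus, is Theorem~\ref{general}.

\begin{thm}[{\cite[Theorem 1.1]{IMT}}]\label{main}
Let $W$ be a compact, connected, oriented 4-manifold with $b_3(W)=0$ and contact boundary $(Y,\xi)$, and let $\s$ be a Spin$^c$ structure extending $\s_\xi$. Suppose that $\Psi(W,\xi,\s)\neq0$. Then every smoothly embedded 2-sphere in $W$ of non-negative self-intersection represents a torsion class in $H_2(W,\partial W;\Z)$.
\end{thm}

The proof in \cite{IMT} follows \cite{KM94,Fr05}. It produces solutions on manifolds with longer and longer necks, and uses uniform estimates on the conical end to bound the change of the Chern--Simons--Dirac functional along the neck. It then passes to a translation-invariant limit, which is excluded by a three-dimensional argument. Positive self-intersection is reduced to self-intersection zero by blowing up, and this requires the connected sum formula of \cite{I19}, a gluing theorem. The short argument of Fintushel and Stern \cite{FS95} for spheres in closed manifolds also starts from a blow-up formula.

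We replace all of these steps by an inequality for the squared $L^2$ norm $\cS$ of the Seiberg--Witten map (Proposition~\ref{energy}). It holds for all configurations that are standard outside a compact set, whether or not they solve the equations. If $\Psi\neq0$, then $\inf\cS=0$ for every metric and perturbation. Given a surface $\Sigma$ that violates the theorem, we write down metrics and perturbations for which $\inf \cS>0$.
\begin{itemize}
\item If $[\Sigma]\cdot[\Sigma]=0$, we insert a cylinder of length $T$ and find $\cS\geq cT-C$ with $c>0$.
\item If $[\Sigma]\cdot[\Sigma]>0$, a neighborhood of $\Sigma$ is symplectic with concave boundary. We rescale it by a factor $T$ and find $\cS\geq cT^2-C$ with $c>0$.
\end{itemize}
The second case needs no new estimate, because the one used for the conical end applies equally to the rescaled neighborhood. About $\Psi$ we use only its definition and its independence of the choices made there.

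\begin{rem}
The energy computation is a form of the one in \cite[Section 3]{KM97}, which builds on Taubes's work \cite{T94,T95}. Bounding curvature in $L^2$ along a long cylinder is familiar for closed manifolds \cite{Kr98}, and Proposition~\ref{neck} is an analogue of the estimate in \cite{KM97b}. Perturbing by a small non-exact form on a neck of positive scalar curvature is taken from \cite{Fr05,IMT}. Long conical necks obtained by rescaling appear in the gluing theory of \cite{MR06}. Strle \cite{St03} treats positive self-intersection in closed manifolds without blowing up, by studying moduli spaces with cylindrical ends. To our knowledge, the use of a rescaled symplectic neighborhood in place of the blow-up formula is new.
\end{rem}

Section~\ref{pre} fixes conventions and recalls Iida's invariant. Section~\ref{adj} contains the energy inequality and the proof of the theorem.

\section{Preliminaries}\label{pre}

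\subsection{Spinors and curvature}
We use the Clifford multiplication $\rho$ of \cite{KM07}, and norm forms so that $e^1\wedge e^2$ has length one for orthonormal $e^1,e^2$. For a Spin$^c$ connection $A$, put $F=\frac i2F_{A^t}$. This is a closed real 2-form representing $\pi c_1(\s)$. We write $F_0$ and $F_\om$ for the forms attached to connections $A_0$ and $A_\om$.

For a positive spinor $\Phi$, define the real self-dual form $q(\Phi)$ by $\rho(iq(\Phi))=(\Phi\Phi^*)_0$. The map $q\colon S^+\to\Lambda^+$ is onto in each fiber. For a real 2-form $\gamma$ we have
\begin{equation}\label{algebra}
\langle\rho(i\gamma)\Phi,\Phi\rangle=4\langle\gamma,q(\Phi)\rangle,\qquad
|q(\Phi)|^2=\tfrac18|\Phi|^4,\qquad
2|\gamma^+|^2=|\gamma|^2+*(\gamma\wedge\gamma).
\end{equation}
The Weitzenb\"ock formula on $S^+$ reads
\begin{equation}\label{weitz}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14\Scal-\rho(iF).
\end{equation}

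\subsection{Almost K\"ahler geometry}\label{ak}
An \emph{almost K\"ahler form} on an oriented Riemannian 4-manifold is a closed self-dual form $\om$ with $|\om|^2=2$. It determines a Spin$^c$ structure $\s_\om$, a unit spinor $\Phi_\om$ and a connection $A_\om$ such that
\[
q(\Phi_\om)=\tfrac14\om,\qquad D_{A_\om}\Phi_\om=0,\qquad \langle\nabla_{A_\om}\Phi_\om,\Phi_\om\rangle=0;
\]
see \cite{T94} and \cite[Section 2]{KM97}. The class $c_1(\s_\om)$ is the first Chern class of the associated almost complex structure. Set
\[
\tau=\nabla_{A_\om}\Phi_\om,\qquad \cR=\tfrac14\Scal-\rho(iF_\om).
\]
Applying \eqref{weitz} to $\Phi_\om$, and then pairing with $\Phi_\om$, gives
\begin{equation}\label{ground}
\nabla_{A_\om}^*\tau=-\cR\Phi_\om,\qquad |\tau|^2=-\langle\cR\Phi_\om,\Phi_\om\rangle.
\end{equation}
If the metric and $\om$ are both multiplied by $T^2$, then $A_\om^t$ is unchanged, $|\tau|$ is divided by $T$, and the operator norm $|\cR|$ is divided by $T^2$. Hence on an almost K\"ahler cone, with metric $ds^2+s^2h$ and form $\frac12d(s^2\theta)$, we have
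\begin{equation}\label{decay}
|\tau|\leq c/s,\qquad |\cR|\leq c/s^2
\end{equation}
for some constant $c$.

\subsection{Iida's invariant}
Let $(W,\xi,\s)$ be as in Theorem~\ref{main}, and let $\theta$ be a contact form for $\xi$. Form
\[
W^+=W\cup_Y\bigl([1,\infty)\times Y\bigr),
\]
where the end $[1,\infty)\times Y$ is an almost K\"ahler cone with form $\om_0=\frac12d(s^2\theta)$. The structure $\s$ comes with an identification with $\s_{\om_0}$ on the end. Every metric on $W^+$ will extend the conical one, and $(A_0,\Phi_0)$ will denote a smooth extension of $(A_{\om_0},\Phi_{\om_0})$.

We recall the construction of \cite[Theorem 1.1 and Section 3]{I19}; see also \cite[Section 3.2]{IT20}. Choose a metric and a pair $(A_0,\Phi_0)$, and write $(A,\Phi)=(A_0+a,\Phi_0+\phi)$. Consider the map
\[
\cF(a,\phi)=\Bigl(d^{*_\delta}a,\ -i\bigl(F^++q(\Phi)-F_0^+-q(\Phi_0)\bigr),\ D_A\Phi\Bigr)
\]
from $L^2_{k,\delta}$ to $L^2_{k-1,\delta}$. These spaces are completions of the compactly supported smooth sections in Sobolev norms weighted by $e^{\delta s}$, where $k\geq4$ and $\delta>0$ is small; $d^{*_\delta}$ is the weighted adjoint of $d$. One has $\cF=L+Q$, where $L$ is linear and Fredholm. The map $Q$ consists of the quadratic terms and the constant term $D_{A_0}\Phi_0$, and it is continuous and compact.

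Let $\mathcal B$ be a large ball in the domain. Let $p_l$ be orthogonal projections onto suitable finite-dimensional subspaces $\mathcal V_l$ of the target, with $p_l\to1$ pointwise. For large $l$, the map
\begin{equation}\label{approx}
L+p_lQ\colon \mathcal B\cap L^{-1}(\mathcal V_l)\to \mathcal V_l
\end{equation}
has no zero on the boundary sphere, and so defines a stable homotopy class. This class is $\Psi(W,\xi,\s)$. Up to sign, it is independent of the metric and of $(A_0,\Phi_0)$.

By a \emph{configuration} we mean a smooth pair $(A,\Phi)$ on $W^+$ that equals $(A_{\om_0},\Phi_{\om_0})$ outside a compact set. By a \emph{perturbation} we mean a smooth real self-dual form $\nu$ that equals $F_{\om_0}^++\frac14\om_0$ on the end. Put
\[
\cS_\nu(A,\Phi)=\int_{W^+}\Bigl(|D_A\Phi|^2+2|F^++q(\Phi)-\nu|^2\Bigr)\dvol .
\]

\begin{lem}\label{inf}
If $\Psi(W,\xi,\s)\neq0$, then for every metric and every perturbation $\nu$, the infimum of $\cS_\nu$ over all configurations is zero.
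\end{lem}

\begin{proof}
First let $\nu=\nu_0:=F_0^++q(\Phi_0)$. A map to a sphere that misses a point is null-homotopic, so \eqref{approx} has a zero $x_l$ for large $l$. The set $Q(\mathcal B)$ is relatively compact, and therefore
\[
\cF(x_l)=(1-p_l)Q(x_l)\to0.
\]
Since $\cF$ is continuous and compactly supported smooth pairs are dense, $\inf\cS_{\nu_0}=0$.

For general $\nu$, it follows that $\inf\cS_\nu\leq2\|\nu-\nu_0\|^2_{L^2(W)}$, whatever the choice of $\Phi_0$. As $q$ is fiberwise onto, there is a bounded measurable spinor $\Phi_*$ on $W$ with $q(\Phi_*)=\nu-F_0^+$. Choose $\Phi_0$ close to $\Phi_*$ in $L^4(W)$. This makes $\|\nu-\nu_0\|_{L^2(W)}$ as small as we like.
\end{proof}

\section{Adjunction inequality for Iida's invariant}\label{adj}

We prove the following statement, which contains Theorem~\ref{main} and all of \cite[Theorem 3.1]{IMT}.

\begin{thm}\label{general}
Let $(W,\xi,\s)$ be as in Theorem~\ref{main}, with $\Psi(W,\xi,\s)\neq0$.
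\begin{itemize}
\item[(i)] If a closed oriented 3-dimensional submanifold $M\subset\inte W$ admits a metric of positive scalar curvature, then the restriction $H^2(W;\R)\to H^2(M;\R)$ is zero.
\item[(ii)] A smoothly embedded 2-sphere in $W$ of non-negative self-intersection is zero in $H_2(W;\R)$.
\item[(iii)] If $\Sigma\subset W$ is a closed, connected, oriented, smoothly embedded surface with $g(\Sigma)>0$ and $[\Sigma]\cdot[\Sigma]\geq0$, then
\begin{equation}\label{adjunction}
|\langle c_1(\s),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma)-2.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
In \cite{IMT}, parts (i) and (ii) are stated with $H^2(W,\partial W)$ and $H_2(W,\partial W)$, and $M$ is assumed to separate. Those statements follow from the ones above, using the natural maps $H^2(W,\partial W)\to H^2(W)$ and $H_2(W)\to H_2(W,\partial W)$.
\end{rem}

\subsection{An energy inequality}
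Fix a metric, a perturbation $\nu$ and a connection $A_0$. For a configuration $(A,\Phi)$, define
\begin{equation}\label{density}
e=|\nabla_A\Phi|^2+\tfrac14\Scal|\Phi|^2-4\langle\nu,q(\Phi)\rangle+\tfrac14|\Phi|^4+2|F^+-\nu|^2 .
\end{equation}
By \eqref{weitz} and \eqref{algebra},
\[
\re\langle D_A^*D_A\Phi,\Phi\rangle+2|F^++q(\Phi)-\nu|^2=e+\tfrac12d^*d|\Phi|^2 .
\]
Both $D_A\Phi$ and $d|\Phi|^2$ have compact support. Hence $e$ has compact support, and $\cS_\nu(A,\Phi)=\int e\dvol$.

Suppose we are also given the following.
\begin{itemize}
\item[(a)] An open set $U\subset W^+$ with compact complement, and an almost K\"ahler form $\om$ on $U$ that equals $\om_0$ outside a compact set. On $U$ we require
\[
|\tau|\leq\tfrac18,\qquad |\cR|\leq\tfrac18,\qquad \nu=F_\om^++\tfrac14\om .
\]
\item[(b)] Closed real 2-forms $H$ and $\Om$ on $W^+$, with $H$ compactly supported. On $U$ we require
\[
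F_0=F_\om+H,\qquad |\Om-\om|\leq\tfrac12 .
\]
\item[(c)] A compactly supported smooth function $\psi\colon W^+\to[0,1]$ with $\supp(1-\psi)\subset U$.
\end{itemize}
Write $A=A_0-ib$, so that $b$ is a compactly supported real 1-form and $F=F_0+db$. Put
\[
f=H+db,\qquad \Theta=e\dvol-f\wedge(f-\Om).
\]
By Stokes's theorem,
\begin{equation}\label{identity}
\cS_\nu(A,\Phi)=\int_{W^+}H\wedge(H-\Om)+\int_{W^+}\Theta .
\end{equation}
The point of this splitting is that $\Theta$ is non-negative on $U$, up to an exact form.

\begin{lem}\label{local}
There is a 3-form $\zeta$ on $U$, vanishing outside a compact subset of $W^+$, such that
\[
\Theta\geq d\zeta\qquad\text{and}\qquad|\zeta|\leq|\Phi|^2+|\Phi||\nabla_A\Phi| .
\]
\end{lem}

\begin{proof}
On $U$ write $\s=\s_\om\otimes E$ and $A=A_\om\otimes B$, for a Hermitian line bundle $E$ with connection $B$. Then $f=F-F_\om=iF_B$. Decompose $\Phi=\alpha\Phi_\om+\beta$, where $\alpha$ is a section of $E$ and $\beta$ is orthogonal to $E\otimes\Phi_\om$. We write $\nabla\alpha$ for $\nabla_B\alpha$. Substituting $\nu=F_\om^++\frac14\om$ in \eqref{density} and using \eqref{algebra}, we get
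\begin{equation}\label{eU}
e=|\nabla_A\Phi|^2+\langle\cR\Phi,\Phi\rangle+2|q(\Phi)-\tfrac14\om|^2+|f|^2+*\bigl(f\wedge(f-\om)\bigr).
\end{equation}
Since $\langle\om,q(\Phi)\rangle=\frac12(|\alpha|^2-|\beta|^2)$, the third term satisfies
\begin{equation}\label{potential}
2|q(\Phi)-\tfrac14\om|^2=\tfrac14|\Phi|^4-\tfrac12|\alpha|^2+\tfrac12|\beta|^2+\tfrac14
\geq\tfrac14(1-|\alpha|^2)^2+\tfrac12|\beta|^2 .
\end{equation}

For the first two terms, use $\nabla_A\Phi=(\nabla\alpha)\Phi_\om+\alpha\tau+\nabla_A\beta$ and $\tau\perp\Phi_\om$. Let $\tau\cdot\nabla\alpha=\sum_k(\nabla_k\alpha)\tau_k$ in an orthonormal frame, and let $Z$ be the 1-form $2\re\langle\alpha\tau,\beta\rangle$. Differentiating the relation $\beta\perp E\otimes\Phi_\om$ gives the first identity below, and \eqref{ground} gives the other two:
\begin{align*}
2\re\langle(\nabla\alpha)\Phi_\om,\nabla_A\beta\rangle&=-2\re\langle\tau\cdot\nabla\alpha,\beta\rangle,\\
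2\re\langle\alpha\tau,\nabla_A\beta\rangle&=\operatorname{div}Z-2\re\langle\tau\cdot\nabla\alpha,\beta\rangle-2\re\langle\alpha\cR\Phi_\om,\beta\rangle,\\
|\alpha\tau|^2+\langle\cR\Phi,\Phi\rangle&=2\re\langle\alpha\cR\Phi_\om,\beta\rangle+\langle\cR\beta,\beta\rangle .
\end{align*}
Adding these and using (a), we find
\begin{align*}
|\nabla_A\Phi|^2+\langle\cR\Phi,\Phi\rangle
&=|\nabla\alpha|^2+|\nabla_A\beta|^2+\langle\cR\beta,\beta\rangle-4\re\langle\tau\cdot\nabla\alpha,\beta\rangle+\operatorname{div}Z\\
&\geq\tfrac34|\nabla\alpha|^2-\tfrac38|\beta|^2+\operatorname{div}Z .
\end{align*}
Set $\kappa=\Om-\om$. Together with \eqref{eU} and \eqref{potential}, the last inequality yields
\begin{equation}\label{almost}
\Theta\geq\Bigl(\tfrac34|\nabla\alpha|^2+\tfrac14(1-|\alpha|^2)^2+|f|^2\Bigr)\dvol+d{*Z}+f\wedge\kappa .
\end{equation}

It remains to absorb $f\wedge\kappa$. The 1-form $j=\im(\bar\alpha\nabla\alpha)$ satisfies the usual identity of vortex theory,
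\[
f+dj=(1-|\alpha|^2)f+\im(\overline{\nabla\alpha}\wedge\nabla\alpha).
\]
The last term has norm at most $|\nabla\alpha|^2$, and $|\kappa|\leq\frac12$. Thus
\[
|(f+dj)\wedge\kappa|\leq\tfrac14(1-|\alpha|^2)^2+\tfrac14|f|^2+\tfrac12|\nabla\alpha|^2 .
\]
As $\kappa$ is closed, \eqref{almost} gives $\Theta\geq d\zeta$ for $\zeta=*Z-j\wedge\kappa$.

Outside a compact set we have $\beta=0$ and $\nabla\alpha=0$, so $\zeta=0$ there. The bound on $\zeta$ follows from $|Z|\leq\frac18|\Phi|^2$ and $|\nabla\alpha|\leq|\nabla_A\Phi|+\frac18|\Phi|$.
\end{proof}

\begin{prop}\label{energy}
Let $V$ be a compact, possibly empty, set on which $\psi=1$, and let $K=\supp\psi\setminus V$. Every configuration satisfies
\[
\cS_\nu(A,\Phi)\geq\int_{W^+}H\wedge(H-\Om)+\int_V\Theta-C .
\]
The constant $C$ depends only on the volume of $K$ and on bounds over $K$ for $\Scal$, $\nu$, $F_0$, $H$, $\Om$ and $d\psi$.
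\end{prop}

\begin{proof}
Multiply $\Theta\geq d\zeta$ by $1-\psi^4$ and integrate by parts:
\[
\int_{W^+}\Theta\geq\int_{W^+}\bigl(\psi^4\Theta+4\psi^3d\psi\wedge\zeta\bigr).
\]
The integrand on the right equals $\Theta$ on $V$ and vanishes outside $V\cup K$. By \eqref{identity}, it is enough to bound it below by a constant on $K$. Let $C_1,C_2$ denote constants that depend only on the stated bounds.

Since $F=f+F_0-H$, the quantity $2|F^+-\nu|^2-*(f\wedge(f-\Om))$ equals $|f|^2$ plus terms of degree at most one in $f$. It is therefore bounded below on $K$, and \eqref{density} gives
\[
*\Theta\geq|\nabla_A\Phi|^2+\tfrac14|\Phi|^4-C_1(1+|\Phi|^2).
\]
Put $x=\psi|\Phi|$ and $y=\psi^2|\nabla_A\Phi|$. By the bound on $\zeta$, the integrand is at least
\[
y^2+\tfrac14x^4-C_2(1+x^2+xy),
\]
and this polynomial is bounded below on $\R^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}(i)}
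From now on we assume $\Psi(W,\xi,\s)\neq0$. For a class $z\in H^2(M;\R)$ on a closed Riemannian 3-manifold, let $\|z\|$ be the least $L^2$ norm of a closed form representing $z$. Write $w_-=\max(-w,0)$.

\begin{prop}\label{neck}
Let $M\subset\inte W$ be a closed oriented 3-dimensional submanifold with a metric $h$. Let $\eta$ be a closed 2-form on $M$ whose class extends to $H^2(W;\R)$. Then
\[
\bigl\|\pi c_1(\s)|_M-[\eta]\bigr\|\leq\tfrac14\bigl\|(\Scal_h-4|\eta|)_-\bigr\|_{L^2(M)} .
\]
\end{prop}

\begin{proof}
Fix a collar $[-1,1]\times M\subset\inte W$. Choose the metric, $A_0$ and $\nu$ so that on the collar the metric is $dt^2+h$, the connection $A_0^t$ is pulled back from $M$, and $\nu=\eta^+$. On the collar, $G=F_0-\eta$ is pulled back from $M$ and represents $z=\pi c_1(\s)|_M-[\eta]$.

The class $z$ extends over $W$. So there is a closed form on $W^+$ that equals $-2G$ on the collar and is pulled back from $Y$ on the end. Add to it an exact form that vanishes on the collar and equals $\om_0$ on the end, and call the sum $\Om$. Then $|\Om-\om_0|=O(s^{-2})$. By \eqref{decay}, conditions (a) and (b) hold with $U=\{s>s_0\}$ for large $s_0$, $\om=\om_0$ and $H=0$. Fix $\psi$ as in (c).

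Cut along $\{0\}\times M$ and insert $V=[0,T]\times M$, extending all the data by translation. The result is again $(W^+,\s)$, and the constant $C$ of Proposition~\ref{energy} does not depend on $T$.

On $V$ we have $F^+-\nu=(G+f)^+$. Since $G\wedge G=0$, we also have $f\wedge(f-\Om)=(G+f)\wedge(G+f)$. By \eqref{algebra}, $|\eta^+|=|\eta|/\sqrt2$ and so $4|\langle\nu,q(\Phi)\rangle|\leq|\eta||\Phi|^2$. Therefore
\begin{align*}
*\Theta&\geq|G+f|^2+\tfrac14|\Phi|^4+\tfrac14(\Scal_h-4|\eta|)|\Phi|^2\\
&\geq|G+f|^2-\tfrac1{16}(\Scal_h-4|\eta|)_-^2 .
\end{align*}
On each slice $\{t\}\times M$, the closed form $G+f=G+db$ represents $z$. Lemma~\ref{inf} and Proposition~\ref{energy} now give
\[
0=\inf\cS_\nu\geq T\Bigl(\|z\|^2-\tfrac1{16}\bigl\|(\Scal_h-4|\eta|)_-\bigr\|_{L^2(M)}^2\Bigr)-C .
\]
The claim follows by taking $T$ large.
\end{proof}

To prove (i), take $h$ with $\Scal_h>0$, and let $\eta$ represent any class in the image of $H^2(W;\R)$. Apply Proposition~\ref{neck} to $\varepsilon\eta$. The right side vanishes for all small $\varepsilon$, so $\pi c_1(\s)|_M=\varepsilon[\eta]$ for all small $\varepsilon$. Hence $[\eta]=0$. \qed

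\subsection{Proof of Theorem~\ref{general}(iii)}
We may assume that $\Sigma\subset\inte W$. Put $n=[\Sigma]\cdot[\Sigma]$.

Suppose first that $n=0$. The boundary of a tubular neighborhood of $\Sigma$ is $M=S^1\times\Sigma$. Give it the product metric in which $S^1$ has length one and $\Sigma$ has area one and constant curvature. Then $\Scal_h=-4\pi(2g(\Sigma)-2)\leq0$. The Cauchy--Schwarz inequality and Proposition~\ref{neck} with $\eta=0$ give
\[
\pi|\langle c_1(\s),[\Sigma]\rangle|\leq\bigl\|\pi c_1(\s)|_M\bigr\|\leq\pi(2g(\Sigma)-2),
\]
which is \eqref{adjunction}. The case $n>0$ is covered by the next proposition.

\begin{prop}\label{cap}
Inequality \eqref{adjunction} holds for every closed, connected, oriented surface $\Sigma\subset\inte W$ with $n=[\Sigma]\cdot[\Sigma]>0$, including when $\Sigma$ is a sphere.
\end{prop}

\begin{proof}
\emph{Step 1: the neighborhood.}
Identify a tubular neighborhood $N$ of $\Sigma$ with the open unit disk bundle of its normal bundle. Let $P$ be the unit circle bundle, $t$ the fiber radius, and $r=\sqrt{1-t^2}$. Choose a metric $g_\Sigma$ whose area form $\sigma$ has integral $2\pi n$, and a connection form $\lambda$ on $P$ with $d\lambda=-\sigma$. We omit pull-backs from the notation. The form
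\[
\om_N=t\,dt\wedge\lambda+\tfrac12(1-t^2)\sigma
\]
is the standard symplectic form on $N$. It induces the orientation of $W$, and $\int_\Sigma\om_N=\pi n$. Away from $\Sigma$ it equals $\frac12d(r^2\theta_P)$, where $\theta_P=-\lambda$. Choose a compatible metric $g_N$ that equals the cone metric $dr^2+r^2(\theta_P^2+\frac12g_\Sigma)$ on $\{r\leq\frac12\}$. By \eqref{decay} and the compactness of $\{r\geq\frac12\}$, the functions $r|\tau|$ and $r^2|\cR|$ are bounded on $N$.

Write $\s|_N=\s_{\om_N}\otimes E$ and $m=\langle c_1(E),[\Sigma]\rangle$. As $\Sigma$ is symplectic in $N$,
\begin{equation}\label{c1}
\langle c_1(\s),[\Sigma]\rangle=2-2g(\Sigma)+n+2m .
\end{equation}
We will show that $m\geq0$.

Let $\chi(r)$ equal $1$ for $r\leq\frac12$ and $0$ near $r=1$, and put
\[
H=\tfrac mn\bigl(\sigma-d(\chi\theta_P)\bigr).
\]
This closed form is supported in $\{r\geq\frac12\}$, and we extend it by zero outside $N$. Its integral over $\Sigma$ is $2\pi m$, so $H=iF_{B_0}$ for a connection $B_0$ on $E$. On $\{r\leq\frac12\}$ this connection is flat, and hence pulled back from $P$. The integral of $H$ over a fiber of $N$ is $2\pi m/n$, so
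\begin{equation}\label{pairing}
\int_NH\wedge\om_N=\frac{2\pi m}{n}\int_\Sigma\om_N=2\pi^2m .
\end{equation}

\emph{Step 2: rescaling.}
For $T\geq4$, equip $N_T=\{r\geq1/T\}\subset N$ with the metric $T^2g_N$ and the data
\[
\om=\Om=T^2\om_N,\qquad A_0=A_\om\otimes B_0,\qquad \nu=F_\om^++\tfrac14\om .
\]
In the coordinate $u=Tr$, the region $\{1\leq u\leq T/2\}$ is a piece of one fixed cone over $P$. The data on it are restrictions of fixed data on that cone.

Let $W'=W^+\setminus\inte N_4$. Extend the metric, $A_0$, $\nu$ and $\Om$ from $N_4$ over $W'$, with their standard values on the end and with $\Om=\om_0$ there. We can take $\Om$ closed, since it is exact both near $\partial N_4$ and on the end. Keep these data on $W'$ fixed, and for each $T$ glue $N_T$ to $W'$ along $\{u=1\}$. This only lengthens a collar, so the result is again $(W^+,\s)$.

On $N_T$ we have $|\tau|\leq c/u$ and $|\cR|\leq c/u^2$, with $c$ independent of $T$. Hence there is $u_0>1$, independent of $T$, such that (a) and (b) hold for
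\[
U=\{u>u_0\}\cup\{s>u_0\}.
\]
Let $\psi$ be $1$ outside $U$. On $U$, let it be a fixed function of $u$, respectively $s$, that equals $1$ up to $u_0+1$ and vanishes beyond $u_0+2$. For $T>2(u_0+2)$, none of the data on $\supp\psi$ depend on $T$.

Apply Lemma~\ref{inf} and Proposition~\ref{energy} with $V=\emptyset$. By \eqref{pairing},
\[
0=\inf\cS_\nu\geq\int_NH\wedge H-2\pi^2m\,T^2-C ,
\]
where neither the integral nor $C$ depends on $T$. Taking $T$ large shows that $m\geq0$. By \eqref{c1}, this says
\[
-\langle c_1(\s),[\Sigma]\rangle+n\leq2g(\Sigma)-2 .
\]
Reversing the orientation of $\Sigma$ leaves $n$ unchanged and gives the same inequality with the opposite sign on the first term.
\end{proof}

\subsection{Proof of Theorem~\ref{general}(ii)}
Let $S\subset\inte W$ be an embedded sphere. If $[S]\cdot[S]>0$, Proposition~\ref{cap} gives $[S]\cdot[S]\leq-2$, which is absurd. If $[S]\cdot[S]=0$, the boundary of a tubular neighborhood of $S$ is $S^1\times S^2$, which has positive scalar curvature. By (i), every class in $H^2(W;\R)$ vanishes on $\{\mathrm{pt}\}\times S^2$, which is homologous to $S$. Thus $[S]=0$ in $H_2(W;\R)$. This proves (ii), and with it Theorem~\ref{main}. \qed

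\end{document}
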